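\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Piin}{\Pi^{\mathrm{in}}}
\newcommand{\Siin}{\Sigma^{\mathrm{in}}}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmMain}{Theorem \ref{main}}
\newtheorem*{thmGraphs}{Theorem \ref{graphs}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}

\title{An $\omega$-stable Bounded Theory with Unbounded Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theory or a type is bounded if it can be axiomatized with a fixed finite number of quantifier alternations. Zhu constructed a complete bounded theory with an unbounded type. That theory is strictly superstable, and Zhu asked whether an $\omega$-stable example exists. We construct one. It is decidable and $\forall_1$-axiomatizable, and its language consists of two unary function symbols. We also give two examples in the language of graphs. One is $\omega$-stable and $\forall_2$-axiomatizable. The other is $\exists_2$-axiomatizable, which answers a further question of Zhu.
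\end{abstract}
\maketitle

\section{Introduction}

The number of quantifier alternations needed to axiomatize a theory is a basic measure of its complexity. The same measure applies to a type, regarded as a theory with new constants.

\begin{defn}
A theory or type is \emph{bounded} if, for some $n<\omega$, it is axiomatized by $\forall_n$-formulas. It is \emph{unbounded} if there is no such $n$.
\end{defn}

Enayat and Visser \cite{EV} proved that a consistent sequential theory in a finite language cannot be both complete and bounded. Andrews, Gonzalez, Lempp, Rossegger and Zhu \cite{AGLRZ} proved that the unbounded complete theories are exactly those whose countable models form a $\mathbf\Pi^0_\omega$-complete set. Zhu \cite{Zhu} then showed that boundedness need not pass from a theory to its types: there is a complete $\forall_1$-axiomatizable theory, in an infinite language, with an unbounded $1$-type. This theory is superstable, but it has continuum many types over $\varnothing$.

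Whether the same can happen in an $\omega$-stable theory was asked in \cite[Question 8.1]{Zhu} and again in \cite[Question 4.2]{ZhuVC}. The question comes from the $\omega$-Vaught's conjecture of Gonzalez and Montalb\'an \cite{GM}. In \cite{ZhuVC}, Zhu proves a version of that conjecture for $\omega$-stable theories in which complete types count as atomic formulas, and proposes a negative answer as a route to the original version for these theories. There is also evidence that $\omega$-stability limits complexity. Gonzalez, Rossegger and Turetsky \cite{GRT} showed that the prime model of a complete $\omega$-stable $\forall_{n+2}$-theory has a $\Piin_{n+2}$ Scott sentence. Nevertheless, the answer is positive, even in a finite language.

\begin{thmMain}
There is a complete, decidable, $\omega$-stable theory in the language of two unary functions which is $\forall_1$-axiomatizable and has an unbounded $1$-type.
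\end{thmMain}

The countable saturated model of this theory has no Scott sentence of finite complexity (Corollary \ref{scott}). So the theorem of \cite{GRT} on prime models has no analogue for saturated models.

Zhu also asked whether a relational example can be $\exists_2$-axiomatizable, and whether there are examples among graphs \cite[Questions 8.4 and 8.5]{Zhu}. Both answers are positive.

\begin{thmGraphs}
There are complete theories of graphs $T_{\mathrm{gr}}$ and $T_{\mathrm{for}}$, each with an unbounded $1$-type, such that $T_{\mathrm{gr}}$ is $\omega$-stable and $\forall_2$-axiomatizable, and $T_{\mathrm{for}}$ is $\exists_2$-axiomatizable.
\end{thmGraphs}

We keep two ideas from \cite{Zhu}. Complexity comes from the back-and-forth trees of Hirschfeldt and White \cite{HW}, and completeness comes from naming simple configurations that approximate all the others. In a back-and-forth tree each node has a value, which is $1$ exactly when some child has value $0$. Finding the value of the root of a tree of height $k$ takes about $k$ alternations.

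The obstacle is that such trees produce continuum many types, for two reasons. First, the finite numbers of children of each value can vary. Second, the values of trees of different heights attached to one point can vary independently. Axioms that forbid these variations directly have unbounded complexity.

We remove both variations with group actions, which need only universal axioms. A free action of $\Z$ on the children of a node, carrying their subtrees along, makes each value occur either never or infinitely often. An action of $\bigoplus_\omega\Z$ on the children of a root forces a value $0$ that can be found at height $k$ to reappear at every greater height. The type of a typical root then records just one number $j\in\{1,2,\dots,\infty\}$, the first height at which a $0$ is found. The type with $j=\infty$ is the unbounded one.

Sections \ref{sec:base}--\ref{sec:compl} carry this out in an infinite language, and Section \ref{sec:fin} passes to finite languages.

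\section{Background}

The $\forall_0$- and $\exists_0$-formulas are the quantifier-free ones. A $\forall_{n+1}$-formula is an $\exists_n$-formula preceded by a possibly empty block of universal quantifiers, and dually for $\exists_{n+1}$. All languages are countable. A complete theory is $\omega$-stable if there are only countably many $1$-types over each countable model. Our general reference is \cite{Hodges}.

We prove unboundedness by the usual back-and-forth method, in the following form.

\begin{defn}
Let $a$ be an element of a structure $\mc M$. A \emph{witnessing system} for $a$ is a sequence $(F_n)_{n<\omega}$ of sets of partial injections from $M$ to $M$ such that:
\begin{itemize}
\item each $F_n$ is closed under inverses, and its members preserve quantifier-free formulas;
\item for every $f\in F_{n+1}$ and every finite tuple $\bar c$, some extension of $f$ in $F_n$ is defined on $\bar c$;
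\item for every $n$, some $f\in F_n$ sends $a$ to an element whose type is not $\tp(a)$.
\end{itemize}
\end{defn}

\begin{prop}\label{criterion}
If $a$ has a witnessing system, then $\tp(a)$ is unbounded.
\end{prop}

\begin{proof}
We show by induction that members of $F_n$ preserve the truth values of $\exists_n$- and $\forall_n$-formulas. Let $f\in F_{n+1}$, and suppose $\psi(\bar b,\bar c)$ holds, where $\psi$ is $\forall_n$ and $\bar b$ lies in the domain of $f$. Extending $f$ to $\bar c$ within $F_n$ shows that $\exists\bar y\,\psi(f\bar b,\bar y)$ holds. The converse follows by using $f^{-1}$, and universal formulas follow by negation. Hence, for each $n$, the $\forall_n$-formulas in $\tp(a)$ are satisfied by an element that does not realize $\tp(a)$.
\end{proof}

\section{Base Theory}\label{sec:base}

The base theory describes a forest with a free group action on each level. A predicate $V$ displays the values of some of the nodes.

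\begin{notn}
Let $\Lambda=\bigoplus_{j<\omega}\Z$, and let $\Lambda_k$ be the sum of the first $k$ summands. Thus $\Lambda_0=0$, each $\Lambda_{k+1}/\Lambda_k$ is infinite, and $\Lambda=\bigcup_k\Lambda_k$. Put $H_1=\Lambda$ and $H_i=\Z$ for $i\ne1$, and let $G_i=H_0\times\dots\times H_i$. We write elements of $G_{i+1}$ as $(g,h)$, with $g\in G_i$ and $h\in H_{i+1}$.
\end{notn}

The language $\mc L_0$ has the following symbols, for $i,k<\omega$:
\begin{itemize}
\item pairwise disjoint unary predicates $P_i$, the \emph{levels};
\item unary predicates $R\subseteq P_0$, $K_k\subseteq P_1$ and $V_i\subseteq P_i$;
\item unary functions $\pi_i\colon P_{i+1}\to P_i$ and $c_i,d_i\colon P_i\to P_{i+1}$;
\item for each $g\in G_i$, a unary function $P_i\to P_i$, written $x\mapsto gx$.
\end{itemize}
The conditions in this list are counted among the axioms, as is the requirement that each function be the identity outside its stated domain. We omit the subscripts on $\pi,c,d,V$, and variables range over the appropriate levels. We say that $y$ is \emph{over} $x$ if $x\in P_i$, $y\in P_{i+1}$ and $\pi y=x$.

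\begin{defn}
An element of $P_0$ is \emph{open} if it lies in $R$. An element $y\in P_{i+1}$ is \emph{open} if $\pi y$ is open, or $y=c\pi y$, or $\pi^iy\in K_i$. Here $\pi^iy$ is the ancestor of $y$ in $P_1$.
\end{defn}

On each level, openness is expressed by a quantifier-free formula.

\begin{defn}
The theory $T_0$ says the following.
\begin{enumerate}[(T1)]
\item $G_i$ acts freely on $P_i$, and $\pi((g,h)y)=g\pi(y)$.
\item $\pi c(x)=\pi d(x)=x$, and $c(gx)=(g,0)c(x)$.
\item $R$ meets each $G_0$-orbit at most once. We have $K_0=\{y\in P_1:y=c\pi y\}$ and $K_k\subseteq K_{k+1}$. If $y\in K_k$, then $(n,\lambda)y\in K_k$ if and only if $\lambda\in\Lambda_k$.
\item Elements of $V$ are open. If $x$ and $gx$ are both open, then $V(x)\leftrightarrow V(gx)$ and $d(gx)=(g,0)d(x)$.
\item $V(cx)$ always holds. If $V(x)$, then $\neg V(dx)$. If $\neg V(x)$, then $dx=cx$. If $x$ is open and $\neg V(x)$, then $V(y)$ for every $y$ over $x$.
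\end{enumerate}
\end{defn}

Each item is a scheme of universal sentences.

\begin{defn}
The \emph{skeleton} $S(\mc M)$ of $\mc M\vDash T_0$ is the forest whose vertices of level $i$ are the $G_i$-orbits $[x]$ for $x\in P_i$, the parent of $[y]$ being $[\pi y]$. Elements of $M$ lying in no $P_i$ are \emph{idle}.
\end{defn}

\begin{obs}\label{fibre}
Let $s$ be a vertex of level $i$, let $t$ be a child of $s$, and let $x\in s$. By (T1), the elements of $t$ over $x$ form exactly one free $H_{i+1}$-orbit. In particular there are infinitely many of them.
\end{obs}

\section{Constructing the Theory}

For each $k\ge1$ we name a root over which the value $0$ first appears in $K_k$.

\begin{defn}
Let $\mc L=\mc L_0\cup\{r_k:1\le k<\omega\}$, where the $r_k$ are constants. The theory $T$ consists of $T_0$ and the following axioms.
\begin{enumerate}[(T1),start=6]
\item $R\subseteq V$. The $r_k$ are distinct elements of $R$, and $d(r_k)\in K_k$. For $k\ge1$, if $y\in K_k$, $\neg V(y)$ and $\pi y\in R$, then $\pi y\in\{r_1,\dots,r_k\}$.
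\end{enumerate}
\end{defn}

So $T$ has a computable set of universal axioms.

\begin{prop}\label{consistent}
$T$ is consistent.
\end{prop}

\begin{proof}
Build a forest with values $v(s)\in\{0,1\}$ as follows. There are roots $s_k$ of value $1$, for $k\ge1$. Every vertex $s$ has a child $c(s)$ of value $1$, and if $v(s)=1$ it has a second child $d(s)$ of value $0$. Put $\kappa(c(s_k))=0$ and $\kappa(d(s_k))=k$.

For each vertex $s$ of level $i$, put into $P_i$ a free $G_i$-orbit with base point $b_s$. Let $r_k=b_{s_k}$, call every root marked, and define
\begin{equation}\label{coords}
\begin{aligned}
\pi((g,h)b_t)&=gb_s\quad\text{if $t$ is a child of $s$},\\
c(gb_s)&=(g,0)b_{c(s)},\\
R(nb_s)&\iff s\text{ is marked and }n=0,\\
K_k((n,\lambda)b_s)&\iff\kappa(s)\le k\text{ and }\lambda\in\Lambda_k,\\
V(gb_s)&\iff gb_s\text{ is open and }v(s)=1,\\
d(gb_s)&=\begin{cases}(g,0)b_{d(s)}&\text{if }V(gb_s),\\ c(gb_s)&\text{otherwise.}\end{cases}
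\end{aligned}
\end{equation}
The first four lines determine which elements are open, so the definition is not circular.

Axioms (T1)--(T4) can be read off from \eqref{coords}. For (T5), note that $cx$ is always open, that elements over open elements are open, and that the only child of a vertex of value $0$ has value $1$. For (T6), an element over $r_j$ is open, so it lies outside $V$ only if it belongs to the orbit $d(s_j)$. That orbit meets $K_k$ only when $j\le k$. The rest of (T6) is immediate.
\end{proof}

\section{Completeness of the Theory}

We label the skeleton so that it determines the model. We then show that every label permitted by the axioms appears in some elementary extension. Throughout, $\mc M\vDash T$.

\subsection{The Invariants}

A root of $S(\mc M)$ is \emph{marked} if it meets $R$, and \emph{plain} otherwise. A marked root is \emph{named} if it contains some $r_k$. Every vertex $s=[x]$ has a \emph{$c$-child} $c(s)=[cx]$, which is well defined by (T2).

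The \emph{kind} $\kappa(s)$ of a vertex of level $1$ is the least $k$ such that $s$ meets $K_k$, or $\infty$ if there is none. A higher vertex has the kind of its ancestor of level $1$. By (T3), a vertex of level $1$ has kind $0$ exactly when it is a $c$-child. If it has finite kind $k$, then it has an element of $K_k$ over each element of its parent, and each of its elements lies in some $K_m$.

A vertex is \emph{exposed} if it contains an open element. The definition of openness and Observation \ref{fibre} give the following.

\begin{obs}\label{exposed}
A vertex $s$ of level $i$ is exposed if and only if its root is marked, or $s$ or one of its ancestors is a $c$-child, or $i\ge1$ and $\kappa(s)<i$. Children of exposed vertices are exposed.
\end{obs}

We now define the \emph{value} $v(s)\in\{0,1,*\}$ of a vertex. If $s$ is exposed, put $v(s)=1$ if its open elements lie in $V$, and $v(s)=0$ otherwise. This is unambiguous by (T4). By (T5) and Observation \ref{fibre}, exposed vertices satisfy
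\begin{equation}\label{rec}
v(s)=1\iff s\text{ has a child of value }0.
\end{equation}
Vertices of finite kind $k$ are exposed from level $k+1$ on. So we may use \eqref{rec}, descending from level $k$ to level $1$, to give a value in $\{0,1\}$ to each unexposed vertex of kind $k$. The remaining vertices are the plain roots and the unexposed vertices of kind $\infty$. They receive the value $*$.

An exposed vertex $s$ of value $1$ has a \emph{$d$-child} $d(s)=[dx]$, where $x\in s$ is open. This is well defined by (T4). No other vertex has a $d$-child. All $c$-children have value $1$, and all $d$-children have value $0$. A child that is neither is \emph{free}.

The \emph{index} $\iota(s)$ of a root is the least kind of a child of value $0$, or $\infty$ if there is no such child. It is at least $1$. By (T6), the root $[r_k]$ has index $k$, and unnamed marked roots have index $\infty$. In both cases the kind of the $d$-child equals the index.

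\begin{defn}
The \emph{label} of a root consists of its \emph{status} (named, marked but unnamed, or plain) and its index. The label of any other vertex consists of its \emph{role} ($c$-child, $d$-child or free), its kind and its value. The following labels are \emph{admissible}.
\begin{enumerate}[(a)]
\item For roots: plain with any index $1\le j\le\infty$, and marked but unnamed with index $\infty$.
\item Over a root $s$: free, of any kind $1\le k\le\infty$. If $s$ is plain and $k=\infty$, the value must be $*$. Otherwise the value may be $1$, and it may be $0$ if $k\ge\iota(s)$.
\item Over a nonroot $s$: free, of kind $\kappa(s)$. If $v(s)=*$, the value must be $*$. Otherwise the value may be $1$, and it may be $0$ if $v(s)=1$.
\end{enumerate}
\end{defn}

By Observation \ref{exposed}, \eqref{rec} and the definition of the index, every unnamed root and every free child has an admissible label.

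Values and indices can be expressed by formulas. For $i\ge1$ and $k<\omega$, define
\begin{align*}
W_{k,i}(x)&:=\begin{cases}V(x)&\text{if }i>k,\\ \exists y\in P_{i+1}\,(\pi y=x\wedge\neg W_{k,i+1}(y))&\text{if }i\le k,\end{cases}\\
I_k(x)&:=\exists y\,(K_k(y)\wedge\pi y=x\wedge\neg W_{k,1}(y)).
\end{align*}

\begin{prop}\label{definable}
Let $x\in P_i$.
\begin{enumerate}[(a)]
\item If $i\ge1$ and $\pi^{i-1}x\in K_k$, then $W_{k,i}(x)$ holds if and only if $v([x])=1$.
\item If $i=0$, then $I_k(x)$ holds if and only if $\iota([x])\le k$.
\item If $v([x])\ne*$, there is a formula $\theta(y)$ such that, for all $y$ over $x$ in any elementary extension, $v([y])$ is $1$ if $\theta(y)$ holds and $0$ otherwise.
\item If $\mc M\preceq\mc N$, then $S(\mc M)$ is a subforest of $S(\mc N)$ with the same labels. It contains the named roots and is closed under parents, $c$-children and $d$-children.
\end{enumerate}
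\end{prop}

\begin{proof}
In (a), if $i>k$ then $x$ is open and the claim is the definition of $v$. The other cases follow by descending induction, using \eqref{rec} and Observation \ref{fibre}. Part (b) follows from (a), since each child of kind at most $k$ has an element of $K_k$ over $x$.

For (c), if some $gx$ is open, take $\theta(y)$ to be $V((g,0)y)$. Otherwise $i\ge1$ and $\pi^{i-1}x$ lies in some $K_k$, and we take $W_{k,i+1}(y)$.

For (d), $M$ is closed under all the functions, so its orbits are orbits of $\mc N$ and the closure statements hold. Status, role, kind, exposure and the values of exposed vertices depend only on atomic facts about an orbit and its ancestors. The other values and the indices are preserved by (a) and (b).
\end{proof}

\subsection{Recovering a Model from its Skeleton}

Choose \emph{base points} $b_s\in s$ by recursion on the level, so that $b_t$ is over $b_s$ whenever $t$ is a child of $s$, subject to these rules:
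\begin{itemize}
\item if $s$ is a marked root, then $b_s\in R$;
\item $b_{c(s)}=c(b_s)$;
\item $b_{d(s)}=(-g,0)d(gb_s)$, where $gb_s$ is open;
\item if $t$ is a free child of level $1$ and finite kind $k$, then $b_t\in K_k$.
\end{itemize}
By (T4), the third rule does not depend on $g$. If $\mc M\preceq\mc N$, any choice of base points for $\mc M$ extends to one for $\mc N$.

\begin{prop}\label{lift}
With these base points, $\mc M$ satisfies \eqref{coords}. Consequently, if $\mc M,\mc N\vDash T$ and $f\colon S(\mc M)\to S(\mc N)$ is a label-preserving isomorphism, then $gb_s\mapsto gb_{f(s)}$, together with any bijection of the idle elements, is an isomorphism $\mc M\to\mc N$.
\end{prop}

\begin{proof}
The first three lines of \eqref{coords} follow from (T1), (T2) and (T3), respectively. Every vertex $s$ of level $1$ and finite kind has $b_s\in K_{\kappa(s)}$. This holds by choice for free children, by (T3) for $c$-children, and by (T6) for $d$-children. The fourth line therefore follows from (T3). The last two lines follow from (T4), (T5) and the definitions of $v$ and $b_{d(s)}$. Finally, $r_k$ is the base point of the unique named root of index $k$. So the labelled skeleton determines every symbol on $\bigcup_iP_i$, and the idle elements carry no structure.
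\end{proof}

\subsection{Completeness}

\begin{defn}
A countable $\mc N\vDash T$ is \emph{full} if it has infinitely many idle elements, infinitely many roots with each admissible label, and, for each vertex $s$, infinitely many children of $s$ with each label admissible over $s$. It is a \emph{rich extension} of $\mc M$ if $\mc M\preceq\mc N$ and each of these sets remains infinite after removing its members in $M$ or $S(\mc M)$.
\end{defn}

\begin{prop}\label{exist}
Every countable $\mc M\vDash T$ has a rich extension.
\end{prop}

\begin{proof}
It is enough to add, in a countable elementary extension, one new idle element, or one new root with a given admissible label, or one new child of a given $s\in S(\mc M)$ with a given admissible label. Indeed, labels persist by Proposition \ref{definable}(d), so an elementary chain of length $\omega$ can meet every such requirement infinitely often.

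In each case we give a set of formulas over $M$ whose finite subsets have infinitely many solutions. By compactness it is realized outside $M$. A nonidle element outside $M$ lies in a new orbit. That orbit is not a named root, and if its parent is in $S(\mc M)$ then it is a free child.

\emph{Idle elements.} Use $\{\neg P_i(y):i<\omega\}$. Every level is infinite.

\emph{Roots.} For an unnamed marked root, use $R(y)$. For a plain root of index $j$, use
\[
\{P_0(y)\}\cup\{\neg R(ny):n\in\Z\}\cup\{\neg I_k(y):k<j\}\cup\{I_k(y):j\le k<\omega\}.
\]
A finite subset is satisfied by all but finitely many elements of $[r_m]$, where $m=j$ if $j$ is finite, and $m$ is large if $j=\infty$.

\emph{Children of a nonroot $s=[x]$.} If $v(s)=*$, just say that $y$ is over $x$. Otherwise, use Proposition \ref{definable}(c) to say also that $[y]$ has the required value. Some child of $s$ has that value: $c(s)$ if the value is $1$, and a child given by \eqref{rec} if it is $0$. By Observation \ref{fibre} there are infinitely many solutions.

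\emph{Children of finite kind $k\ge1$ of a root $s=[x]$.} Choose $y_0\in K_k$ over $x$ whose orbit has the required value. For value $1$ take $cx$, and for value $0$ use $\iota(s)\le k$. Our formulas say that $y$ is over $x$, that $y\in K_k$, that $W_{k,1}(y)$ has the required truth value, and that
\[
(0,\lambda)y\notin K_{k-1}\qquad(\lambda\in\Lambda).
\]
By (T3), a realization has kind exactly $k$. Every $(0,\mu)y_0$ with $\mu\in\Lambda_k$ satisfies the first three conditions. By (T3) again, each displayed formula excludes the $\mu$ in at most one coset of $\Lambda_{k-1}$. Since $\Lambda_k/\Lambda_{k-1}$ is infinite, finitely many of them leave infinitely many solutions.

\emph{Children of kind $\infty$ of a root $s=[x]$.} Say that $y$ is over $x$ and that $y\notin K_k$ for every $k$. If $s$ is marked, also prescribe the value by Proposition \ref{definable}(c). Take $y_0$ over $x$, in $d(s)$ if the required value is $0$ and in $c(s)$ otherwise. A finite subset of the formulas is satisfied by $(0,\mu)y_0$ for all $\mu\in\Lambda$ outside one coset of some $\Lambda_k$.
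\end{proof}

\begin{prop}\label{unique}
Any two full models of $T$ are isomorphic. Any two rich extensions of $\mc M$ are isomorphic over $M$.
\end{prop}

\begin{proof}
Build a label-preserving isomorphism of skeletons level by level. Named roots are matched by index, and the other roots by fullness. Suppose $s$ has been matched with $s'$. The labels of a vertex and its ancestors determine whether it has a $d$-child, the labels of its $c$- and $d$-children, and the labels admissible over it. Match the $c$-children, and the $d$-children if present. Then match the free children, of which both vertices have $\aleph_0$ with each admissible label. Now apply Proposition \ref{lift}.

For rich extensions, use the identity on $S(\mc M)$ and on the idle elements of $M$, and match the rest in the same way. If the base points on both sides extend one choice for $\mc M$, the resulting isomorphism fixes $M$.
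\end{proof}

\begin{thm}\label{complete}
$T$ is complete.
\end{thm}

\begin{proof}
It is consistent by Proposition \ref{consistent}. By Propositions \ref{exist} and \ref{unique}, any two countable models have isomorphic elementary extensions.
\end{proof}

We write $\mc U$ for the full model of $T$.

\section{Analysis of Types}

The uniqueness of rich extensions lets us count types without listing them.

\begin{thm}\label{stable}
$T$ is $\omega$-stable.
\end{thm}

\begin{proof}
Let $\mc M\vDash T$ be countable, and fix a rich extension $\mc N$. Any $1$-type over $M$ is realized in a countable $\mc M'\succeq\mc M$. A rich extension of $\mc M'$ is also a rich extension of $\mc M$, so it is isomorphic to $\mc N$ over $M$. Hence the countable model $\mc N$ realizes every $1$-type over $M$.
\end{proof}

\section{Complicated Types}\label{sec:compl}

We show that $n$ alternations cannot tell apart plain roots whose indices exceed $n$. Work in $\mc U$, with fixed base points.

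\begin{defn}
The \emph{depth} $\delta(s)$ of a vertex of level $i\ge1$ is $0$ if $s$ is exposed, and $\kappa(s)+1-i\in\{1,2,\dots,\infty\}$ otherwise. An \emph{$n$-map} is a forest isomorphism $f$ between finite subsets of $S(\mc U)$, both closed under parents, such that:
\begin{enumerate}[(i)]
\item $f$ preserves status, role and kind, and fixes the named roots in its domain;
\item $v(fs)=v(s)$ for every nonroot $s$ with $\delta(s)\le n$;
\item for every root $s$, the indices $\iota(s)$ and $\iota(fs)$ are equal or both exceed $n$.
\end{enumerate}
\end{defn}

By (i) and Observation \ref{exposed}, an $n$-map preserves exposure, depth, the property of having value $*$, and the labels of marked roots. In particular its inverse is an $n$-map.

\begin{prop}\label{extend}
Let $f$ be an $(n+1)$-map with domain $A$, and let $B\supseteq A$ be finite and closed under parents. Then $f$ extends to an $n$-map with domain $B$.
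\end{prop}

\begin{proof}
Add the vertices $t\in B\setminus A$ in order of level. We maintain (i), condition (iii) for $n+1$, and the following strengthening of (ii) for $n$:
\begin{equation}\label{inv}
\begin{aligned}
v(s)=1,\ v(fs)=0&\implies\delta(s)>n+1,\\
v(s)=0,\ v(fs)=1&\implies\delta(s)>n.
\end{aligned}
\end{equation}
These conditions hold on $A$. Note that they imply that exposed vertices keep their values.

If $t$ is a named root, send it to itself. If it is another root, send it to an unused root with the same label.

Now let $t$ be a child of $s$. If $t=c(s)$, send it to $c(fs)$. If $t=d(s)$, then $s$ is exposed of value $1$, hence so is $fs$, and we send $t$ to $d(fs)$. In both cases the label is unchanged, and the image is unused because $f$ preserves parents and roles. If $t$ is free and its label is admissible over $fs$, send it to an unused child of $fs$ with that label.

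In the remaining case $t$ is free and its label is not admissible over $fs$. By (i), this forces $v(t)=0$, and the label with the same kind and value $1$ is admissible over $fs$. Send $t$ to an unused child with this label. To maintain \eqref{inv} we need $\delta(t)>n$.
\begin{itemize}
\item If $s$ is a root, then $\iota(s)\le\kappa(t)<\iota(fs)$. The indices differ, so $s$ is plain and $\iota(s)>n+1$. Hence $\delta(t)=\kappa(t)>n$.
\item If $s$ is not a root, then $v(s)=1$ and $v(fs)=0$, so $\delta(s)>n+1$. Since $t$ is free, Observation \ref{exposed} gives $\delta(t)=\delta(s)-1>n$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{unbounded}
The base point $a$ of a plain root of index $\infty$ has a witnessing system in $\mc U$. In particular, $\tp(a)$ is unbounded.
\end{thm}

\begin{proof}
For an $n$-map $f$, let $\hat f$ send $gb_s$ to $gb_{f(s)}$ and fix the idle elements. Let $F_n$ be the set of these maps. It is closed under inverses, and Proposition \ref{extend} gives the extension property.

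To see that $\hat f$ preserves quantifier-free formulas, add all named roots to the domain of $f$ and close under $c$- and $d$-children. Extend $f$ to this set as in the preceding proof. The extension is injective, satisfies (i), commutes with $c$ and $d$, and preserves the values of exposed vertices. The orbits in its domain, together with the idle elements, form a substructure of $\mc U$. Only the values of exposed vertices matter in \eqref{coords}, so $\hat f$ extends to an embedding of this substructure into $\mc U$.

Finally, let $a_{n+1}$ be the base point of a plain root of index $n+1$. Then $[a]\mapsto[a_{n+1}]$ is an $n$-map. The formula $I_{n+1}$ holds of $a_{n+1}$ and fails of $a$, so their types differ.
\end{proof}

Thus $T$ is complete, universal and $\omega$-stable, and it has an unbounded $1$-type. By \cite{AGLRZ}, the countable models of this type form a $\mathbf\Pi^0_\omega$-complete set.

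\section{Finite Languages}\label{sec:fin}

Codings into finite languages are classical (see \cite[Chapter 5]{Hodges}). We need one that preserves completeness, universal axiomatizability and $\omega$-stability together. We attach a ray to each element and record the symbols of $\mc L$ at increasingly distant positions along it.

\subsection{Unary Functions}

Fix a computable list $\varphi_0,\varphi_1,\dots$ of the symbols of $\mc L$ together with infinitely many names for the identity. Read each entry as a partial unary function: a constant is a constant function, and a predicate is the identity restricted to that predicate.

For $\mc M\vDash T$, define a structure $\mc M^\sharp$ with unary functions $\sigma,\rho,e$ and a constant $o$. Its universe consists of:
\begin{itemize}
\item for each $x\in M$, a \emph{ray} $x,\sigma x,\sigma^2x,\dots$, where $e(\sigma^{2^n}x)=\varphi_n(x)$ whenever $\varphi_n(x)$ is defined;
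\item for each $x\in M$, $\aleph_0$ \emph{lines} (copies of $\Z$) with \emph{target} $x$, meaning that $e$ sends position $0$ to $x$;
\item $\aleph_0$ lines with no target.
\end{itemize}
Here $\sigma$ is the successor, and $\rho$ is the predecessor, with $\rho x=x$ for $x\in M$. The function $e$ fixes all points not mentioned above, and $o=r_1$.

In any structure for this language, let the \emph{base} $B$ be the set of fixed points of $\rho$, and call $u$ a \emph{link} if $e(u)\ne u$. Let $T^\sharp$ say the following.
\begin{enumerate}[(S1)]
\item $\rho\sigma u=u$; $\sigma\rho u=u$ for $u\notin B$; $\sigma^mu\ne u$ for $m\ge1$; and $o\in B$.
\item If $u$ is a link, then $e(u)\in B$. If $x\in B$ and $m\notin\{2^n:n<\omega\}$, then $\sigma^mx$ is not a link. If $u$ and $\sigma^mu$ are links and $m\ge1$, then $\rho^mu\in B$.
\item Setting $\varphi_n(x)=e(\sigma^{2^n}x)$ when $\sigma^{2^n}x$ is a link, and leaving it undefined otherwise, makes $B$ a model of $T$ in which $r_1=o$ and the names for the identity denote the identity.
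\end{enumerate}
These are universal sentences. For (S3), this is because $B$ is quantifier-free definable, the functions of $\mc L$ are given by terms, and $T$ is universal. They hold in $\mc M^\sharp$. For the last part of (S2), use $2^b-2^a\ge2^a$ for $a<b$.

\begin{prop}\label{sharp}
$T^\sharp$ is complete and $\omega$-stable, and some element of $\mc U^\sharp$ has a witnessing system.
\end{prop}

\begin{proof}
Let $\mc N\vDash T^\sharp$ be countable, with base $\mc M\vDash T$. By (S1), $\mc N$ consists of one ray for each point of $M$, and some lines. By (S2), each line has at most one link. So $\mc N$ is determined by $\mc M$ and the numbers of lines with each target and with no target.

New lines of every sort can be added in elementary extensions. For $x\in M$, consider the formulas $e(u)=x$ and $\rho^mu\notin B$, for $m<\omega$. Finitely many of them hold of $\sigma^{2^n}x$ whenever $n$ is large and $\varphi_n$ is the identity. For a line with no target, consider the formulas saying, for all $m$, that $\rho^mu\notin B$ and that neither $\rho^mu$ nor $\sigma^mu$ is a link. Finitely many of them hold of $\sigma^{3\cdot2^n}o$ for all large $n$.

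Since $\mc M$ is definable in $\mc N$, we can interleave these steps with those of Proposition \ref{exist}. We obtain a countable $\mc N'\succeq\mc N$ whose base $\mc M'$ is a rich extension of $\mc M$, and which has infinitely many lines outside $N$ with each target in $M'$ and with no target.

Every such $\mc N'$ is isomorphic to $\mc U^\sharp$, so $T^\sharp$ is complete. Any two such extensions are isomorphic over $N$: apply Proposition \ref{unique} to the bases, extend along the rays, and match the new lines. The proof of Theorem \ref{stable} now gives $\omega$-stability.

Write the universe of $\mc U^\sharp$ as $(U\times X)\sqcup J$, where $\{x\}\times X$ consists of the ray of $x$ and the lines with target $x$, and $J$ consists of the lines with no target. Lift each map $f$ in the system of Theorem \ref{unbounded} by sending $(x,j)$ to $(fx,j)$ and fixing $J$. The map $f$ extends to an embedding of a substructure $A\subseteq\mc U$, whose lift is an embedding of the substructure $(A\times X)\sqcup J$. So the lifts preserve quantifier-free formulas. Closure under inverses and the extension property are inherited. Elements with different types in $\mc U$ have different types in $\mc U^\sharp$, because $\mc U$ is definable there.
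\end{proof}

\begin{thm}\label{main}
There is a complete, decidable, $\omega$-stable theory in the language of two unary functions which is $\forall_1$-axiomatizable and has an unbounded $1$-type.
\end{thm}

\begin{proof}
For $\mc N\vDash T^\sharp$, let $\psi_0,\dots,\psi_4$ be the identity, $\sigma$, $\rho$, $e$ and the constant function $o$. Let $\mc N^*$ have universe $N\times\Z/5\Z$, with
\[
\alpha(x,j)=(x,j+1),\qquad\beta(x,j)=(\psi_j(x),0).
\]
Up to isomorphism, these structures are exactly the models of the universal theory $T^*$ which says:
\begin{itemize}
\item $\alpha^5u=u$ and $\beta\beta u=\beta u$;
\item for each $u$, there is exactly one $j<5$ such that $\beta$ fixes $\alpha^ju$;
\item on the fixed points of $\beta$, the map $\beta\alpha^4$ is constant, and $\beta\alpha,\dots,\beta\alpha^4$ define a model of $T^\sharp$.
\end{itemize}
Since $\mc N^*$ is uniformly interpretable in $\mc N$, the theory $T^*$ is complete and $\omega$-stable. It is computably axiomatized, hence decidable. Also $\mc N$ is definable in $\mc N^*$, so the witnessing system of Proposition \ref{sharp} lifts to one by $(x,j)\mapsto(fx,j)$. Proposition \ref{criterion} gives an unbounded $1$-type.
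\end{proof}

\begin{rmk}
A single unary function is not enough. If a complete universal theory of one unary function had infinite models, every substructure generated by one point would be an infinite model, hence a copy of $\omega$ with successor. A proper elementary extension of this structure has a substructure with two points lacking predecessors, contradicting completeness.
\end{rmk}

\begin{cor}\label{scott}
If a complete bounded theory has an unbounded type and a countable saturated model $\mc M$, then $\mc M$ has no $\Piin_n$ Scott sentence for finite $n$. This applies to $T^*$, whose prime model has a $\Piin_2$ Scott sentence by \cite{GRT}.
\end{cor}

\begin{proof}
We use a standard fact about saturated models: if every $\exists_n$-formula true of $\bar a$ is true of $\bar b$, then the same holds for $\Siin_n$-formulas. For the inductive step from $n$ to $n+1$, suppose $\psi(\bar a,\bar c)$ holds with $\psi\in\Piin_n$. By saturation, choose $\bar d$ such that $\bar b\bar d$ satisfies all $\forall_n$-formulas true of $\bar a\bar c$. By induction, $\neg\psi(\bar b,\bar d)$ would imply $\neg\psi(\bar a,\bar c)$. So $\psi(\bar b,\bar d)$ holds.

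Now let $\bar a$ realize an unbounded type. For each $n$, some tuple $\bar b$ of another type satisfies all $\forall_{n+1}$-formulas true of $\bar a$, and so all $\exists_n$-formulas true of $\bar a$. Hence the orbit of $\bar a$ is not $\Siin_n$-definable. By Montalb\'an \cite{Mon}, all orbits in a structure with a $\Piin_{n+1}$ Scott sentence are $\Siin_n$-definable.
\end{proof}

\subsection{Graphs}

Let $T_{\mathrm{for}}$ be the theory of acyclic graphs in which every finite tree occurs infinitely often as a component. This theory and its completeness are known from the zero-one law for very sparse random graphs \cite{SS,Spencer}. We include a short proof of completeness below.

\begin{thm}\label{graphs}
There are complete theories of graphs $T_{\mathrm{gr}}$ and $T_{\mathrm{for}}$, each with an unbounded $1$-type, such that $T_{\mathrm{gr}}$ is $\omega$-stable and $\forall_2$-axiomatizable, and $T_{\mathrm{for}}$ is $\exists_2$-axiomatizable.
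\end{thm}

\begin{proof}[Proof for $T_{\mathrm{gr}}$]
Given $\mc N\vDash T^*$, write $\gamma_1=\alpha$ and $\gamma_2=\beta$, and build a graph $\Gamma(\mc N)$. Give each $x\in N$ color $0$. For $j=1,2$, add a path $x,u_j(x),w_j(x),\gamma_j(x)$ whose two new vertices have colors $2j-1$ and $2j$. Then attach to each vertex of color $i$ a cycle of length $3i+4$ whose other vertices are new and uncolored. The colors are not part of the language.

Every cycle other than the attached ones has length divisible by $3$. So a vertex has color $i$ exactly when it has degree at least $3$ and lies on a cycle of length $3i+4$. This is an existential condition. Hence $N$ and the graphs of $\gamma_1,\gamma_2$ are existentially definable in $\Gamma(\mc N)$. Each $x\in N$ contributes a fixed finite configuration of vertices, so the description of $\Gamma(\mc N)$ is first order. The graphs isomorphic to some $\Gamma(\mc N)$ therefore form an elementary class. Let $T_{\mathrm{gr}}$ be its theory.

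An embedding $\Gamma(\mc N)\to\Gamma(\mc N')$ preserves colors. So it restricts to an embedding $\mc N\to\mc N'$, and it maps the configuration of each point onto that of its image. Since $T^*$ is universal, it follows that the models of $T_{\mathrm{gr}}$ are closed under unions of chains. By the Chang--\L o\'s--Suszko theorem \cite[Section 6.5]{Hodges}, $T_{\mathrm{gr}}$ is $\forall_2$-axiomatizable.

The vertex set of $\Gamma(\mc N)$ is $N\times X$ for a fixed finite $X$, and adjacency is given by quantifier-free formulas of $\mc N$. Hence $T_{\mathrm{gr}}$ is complete and $\omega$-stable, and witnessing systems lift as in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof for $T_{\mathrm{for}}$]
Acyclicity is a universal scheme, and the existence of $m$ components isomorphic to a given finite tree is an $\exists_2$-sentence.

By Gaifman's theorem \cite{Gaifman}, every sentence is equivalent to a Boolean combination of sentences of the following form: there are $m$ points, at pairwise distance more than $2r$, each satisfying $\psi(x)$ within its ball of radius $r$. Suppose such a sentence holds in one model. Then $\psi$ holds at the root of a tree of height at most $r$. Rooted trees of finite height are pseudofinite \cite[Section 5]{Zhu}, so $\psi$ holds at the root of a finite tree of height at most $r$. That tree occurs infinitely often as a component of every model, so the sentence holds in every model. Thus $T_{\mathrm{for}}$ is complete.

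For the unbounded type we combine back-and-forth trees as in \cite[Section 7]{Zhu}. Let $Y^0_0$ be a single vertex, and let $Y^1_0$ be a root with one child. The root of $Y^0_{k+1}$ carries $\aleph_0$ copies of $Y^1_k$. The root of $Y^1_{k+1}$ carries $\aleph_0$ copies of each of $Y^0_k$ and $Y^1_k$. The root of each copy of $Y^v_k$ used here has \emph{depth} $k$ and \emph{value} $v$.

For $1\le j\le\infty$, let $Z_j$ be a root carrying one tree for each finite $k\ge1$, namely $Y^1_k$ if $k=j$ and $Y^0_k$ otherwise. Take the model with $\aleph_0$ copies of each finite tree and of each $Z_j$. Given the root of $Z_j$, its child of depth $k$ is definable, as the child whose subtree has height $k+1$. The value of that child is definable by recursion: at depth $0$ it records whether there is a child, and at positive depth it obeys \eqref{rec}. So the roots of different $Z_j$ have different types.

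Let $F_n$ consist of the maps that fix the finite components and, on the other components, are isomorphisms between finite sets closed under parents, subject to two conditions. They preserve depth, and they preserve value at depths at most $n$. They send a root of $Z_j$ to a root of $Z_{j'}$ only if $j=j'$ or $j,j'>n$.

We extend a member of $F_{n+1}$ one vertex at a time, maintaining \eqref{inv}.
\begin{itemize}
\item A new root goes to an unused root with the same $j$.
\item A child of a root goes to the child of the same depth. Its value changes only if that depth exceeds $n+1$.
\item A child of a vertex of positive depth goes to an unused child of the same value if possible, and otherwise to one of value $1$. In the latter case the value of the parent was lowered, so the child has depth more than $n$.
\item The child of a vertex of depth $0$ goes to the child of the image, which exists because values at depth $0$ are preserved.
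\end{itemize}
The result lies in $F_n$. Some member of $F_n$ sends a given root of $Z_\infty$ to a root of $Z_{n+1}$, so Proposition \ref{criterion} applies.
\end{proof}

\section{Open Questions}

Our results do not decide the $\omega$-Vaught's conjecture for $\omega$-stable theories \cite[Question 4.3]{ZhuVC}. They show only that it cannot be obtained by proving that all types of bounded $\omega$-stable theories are bounded. The theory $T$ itself is no counterexample. For each set $X$ of positive integers, delete from $\mc U$ the trees whose roots are plain with index outside $X$. This gives continuum many models, any two of which are distinguished by an infinitary sentence of finite complexity. In particular, the following question remains open.

\begin{quest}[{\cite[Question 8.2]{Zhu}}]
Can a complete bounded theory with at most $\aleph_0$ countable models have an unbounded type?
\end{quest}

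By Corollary \ref{scott}, the saturated model of such a theory would have infinite Scott rank, so the theory would violate the $\omega$-Vaught's conjecture. That conjecture holds for theories with finitely many countable models \cite{GRT}, so an example must have exactly $\aleph_0$ of them.

The theory $T_{\mathrm{for}}$ is not $\omega$-stable, since choosing the trees $Y^v_k$ over a root arbitrarily gives continuum many types. We do not know whether the two halves of Theorem \ref{graphs} can be combined.

\begin{quest}
Is there a complete $\omega$-stable $\exists_2$-axiomatizable theory in a relational language with an unbounded type?
\end{quest}

Finally, our construction uses infinitely branching trees of unbounded height.

\begin{quest}
Can a complete bounded theory of finite Morley rank have an unbounded type?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AGLRZ} U. Andrews, D. Gonzalez, S. Lempp, D. Rossegger and H. Zhu, \emph{The Borel complexity of the class of models of first-order theories}, arXiv:2402.10029.

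\bibitem{EV} A. Enayat and A. Visser, \emph{Incompleteness of boundedly axiomatizable theories}, arXiv:2311.14025.

\bibitem{Gaifman} H. Gaifman, \emph{On local and non-local properties}, Proceedings of the Herbrand Symposium, North-Holland, 1982, 105--135.

\bibitem{GM} D. Gonzalez and A. Montalb\'an, \emph{The $\omega$-Vaught's conjecture}, arXiv:2211.02156.

\bibitem{GRT} D. Gonzalez, D. Rossegger and D. Turetsky, \emph{Scott analysis below the Vaught ordinal}, arXiv:2606.15205.

\bibitem{HW} D. R. Hirschfeldt and W. M. White, \emph{Realizing levels of the hyperarithmetic hierarchy as degree spectra of relations on computable structures}, Notre Dame J. Formal Logic \textbf{43} (2002), 51--64.

\bibitem{Hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Mon} A. Montalb\'an, \emph{A robuster Scott rank}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5427--5436.

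\bibitem{SS} S. Shelah and J. Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. \textbf{1} (1988), 97--115.

\bibitem{Spencer} J. Spencer, \emph{The Strange Logic of Random Graphs}, Springer, 2001.

\bibitem{Zhu} H. Zhu, \emph{A complete bounded theory with unbounded types}, arXiv:2602.22398.

\bibitem{ZhuVC} H. Zhu, \emph{The type $\omega$-Vaught's conjecture for $\omega$-stable theories}, arXiv:2610.09314.

\end{thebibliography}

\end{document}
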